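\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\def\Z{{\mathbb Z}}
\def\S{{\mathbb S}}
\def\H{{\mathbb H}}
\def\E{{\mathbb E}}
\begin{document}

\begin{center}
{\Large\bf Euclidean polytopes generating\\ discrete reflection groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

For a convex polytope $P$ in $\S^n$, $\E^n$ or $\H^n$, denote by $G_P$ the group generated by the reflections in its facets. We say that $P$ {\it generates} $G_P$. Which polytopes generate discrete groups?

This question has been studied one combinatorial type at a time. Spherical triangles were treated by Schwarz~\cite{Sch}, hyperbolic triangles by Klimenko and Sakuma~\cite{KS}, and hyperbolic and spherical simplices by Felikson~\cite{hyp,sph}. Felikson and Tumarkin~\cite{FT} listed the Euclidean simplices. Their answer consists of several infinite series and of long lists for the exceptional groups. Later Lewis and Reiner~\cite{LR} classified the minimal dependent subsets of all finite root systems, using a computer in the exceptional cases.

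Here we answer the question for all Euclidean polytopes, compact or not, with any number of facets. Theorem~\ref{class} describes them up to similarity by integer data and identifies the group. Most of the work goes into recognizing these polytopes from their angles. We prove that the linear part of $G_P$ is a Weyl group as soon as this is so for any three facets, unless an indecomposable factor of $P$ is a prism of dimension between $4$ and $14$. We also find the exact number of facets to be tested in each dimension (Theorem~\ref{main}). In particular, all the lists of~\cite{FT} are described by a single rule on triples of facets (Corollary~\ref{simplex}). Finally, discreteness is decided by five facets in $\S^n$ and by $n+2$ facets in $\E^n$, and these numbers are sharp (Theorem~\ref{local}). No such bound exists in $\H^2$, and we do not classify hyperbolic polytopes.

Family diagrams and special vertices are taken from~\cite{sph,FT}. Theorem~\ref{main} concerns lines at angles $45^\circ$, $60^\circ$ and $90^\circ$. Without the angle $45^\circ$ such systems were described by Cameron, Goethals, Seidel and Shult~\cite{CGSS}; see~\cite{CLSS} for a recent version of their theorem for marked graphs. Our use of Galois conjugation goes back to Vinberg~\cite{V}. The lemmas of Section~\ref{special} are close to results of \cite{BH,BW,DL,eucl}, and we do not claim them as new.

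\section{Preliminaries}

\noindent{\bf Polytopes}.
A {\it polytope} is an intersection of finitely many closed half-spaces that has an interior point. Any subset of its facets bounds a larger polytope. For $P\subset\E^n$, let $W_P$ be the group of linear parts of the elements of $G_P$.

A set of vectors is {\it indecomposable} if it does not split into two non-empty mutually orthogonal subsets. In such a set, any indecomposable independent subset can be enlarged one vector at a time to a basis, keeping both properties. Indeed, if no vector could be added, every vector would lie in the span of the subset or be orthogonal to it.

A polytope in $\E^n$ is {\it indecomposable} if the normals to its facets span $\E^n$ and form an indecomposable set. Every polytope is an orthogonal product of indecomposable ones and a Euclidean space, and $G_P$ splits accordingly. So it suffices to study indecomposable polytopes.

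We call $P$ a {\it cone} if the hyperplanes of its facets have a common point. Cones correspond to spherical polytopes. If $P$ is not a cone, then $G_P$ is infinite.

\vspace{6pt}\noindent{\bf Reflection groups}.
We use the following facts from \cite[Ch.~V, VI]{B}. An irreducible finite reflection group is a Weyl group, a dihedral group, $H_3$ or $H_4$. Products of Weyl groups are also called Weyl groups. In an irreducible Weyl group of rank at least $3$, two non-orthogonal mirrors meet at the angle $\frac\pi3$ if their roots have equal lengths, and at $\frac\pi4$ otherwise. In $H_3$ and $H_4$ the angles are $\frac\pi2,\frac\pi3,\frac\pi5,\frac{2\pi}5$.

Let $\Delta$ be a reduced irreducible crystallographic root system with Weyl group $W$. The reflections in the hyperplanes $(\alpha,x)=k$, where $\alpha\in\Delta$ and $k\in\Z$, generate a discrete group $\widetilde W(\Delta)=W\ltimes Q$. Here $Q$ is the lattice spanned by the coroots $\alpha^\vee=2\alpha/(\alpha,\alpha)$. Every discrete reflection group in $\E^n$ has a finite linear part. If the group is infinite and its linear part is irreducible, then for a suitable origin it equals some $\widetilde W(\Delta)$.

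\section{Families of polytopes}

On each line normal to a facet of $P$ choose one vector $f$ with $(f,f)=2$. The resulting set $\Sigma$ is the {\it family} of $P$. The signs of its vectors may be changed freely. The reflections along these vectors generate $W_P$, and we say that $\Sigma$ generates $W_P$.

We call $P$ a {\it prism} if some vector of $\Sigma$ is not in the span of the others. For compact $P$ this means that $P$ is affinely equivalent to the product of a segment and a polytope.

A family is {\it admissible} if the products of its distinct vectors belong to $\{0,\pm1,\pm\sqrt2\}$. Its {\it diagram} has the vectors as nodes. Two nodes $f,g$ are joined by a simple edge if $|(f,g)|=1$, and by a double edge if $|(f,g)|=\sqrt2$. A cycle is {\it odd} if it has an odd number of double edges. There are no odd cycles if and only if there is a {\it cut}, that is, a set $T$ of nodes such that the double edges are exactly the edges with one end in $T$ and the other outside it.

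\subsection{Odd cycles}

The first part of the next lemma is the usual test for a reflection group to be crystallographic.

\begin{lemma}\label{weyl}
1) An admissible family generates a Weyl group if it has no odd cycles, and an infinite group otherwise.\\
2) Let $\Sigma$ be indecomposable of rank at least $3$. Then any three vectors of $\Sigma$ generate a Weyl group if and only if $\Sigma$ is admissible and has no odd triangles.
\end{lemma}

\begin{proof}
If there is a cut, multiply its vectors by $\sqrt2$. All the numbers $(f,g)$ and $2(f,g)/(g,g)$ become integers. So the group preserves a lattice in the span of the family, and is a Weyl group.

Suppose that an odd cycle generates a finite group. This group is irreducible and has two mirrors at the angle $\frac\pi4$, so it is a Weyl group. (In rank $2$, admissibility forces all the angles to be multiples of $\frac\pi4$.) The double edges are then those joining roots of different lengths. Their number in a cycle is even, a contradiction.

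For 2), note that any two non-orthogonal vectors of $\Sigma$ belong to an indecomposable independent triple, and apply 1).
\end{proof}

\begin{lemma}\label{hole}
Let $C$ be a shortest odd cycle in an admissible family without odd triangles. Then $C$ has no chords and exactly one double edge. Its length is $4$ or $5$, and its Gram determinant is $2\sqrt2-1$ or $2\sqrt2-2$ respectively.
\end{lemma}

\begin{proof}
A chord would split $C$ into two shorter cycles, one of them odd.

Suppose that $C$ has at least three double edges. Take two of them closest to each other along $C$, together with the simple edges between them. Since $C$ is not a triangle, this path omits a node of $C$. It is a diagram of type $\widetilde C_k$, so its vectors satisfy a linear relation with coefficients $\pm1$ at both ends. Let $t\in C$ be a node outside the path adjacent to one of its ends. Taking the product of the relation with $t$, we see that $t$ is joined to both ends by edges of the same multiplicity. Then $C$ has two or four double edges, a contradiction.

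So $C$ has one double edge. If its length is at least $6$, then $C$ contains a path of type $\widetilde F_4$ and a node $t$ outside this path adjacent to one of its ends. Up to signs, the relation on the path has coefficients $1,2,3,2\sqrt2,\sqrt2$. Its product with $t$ is $\pm1$, $\pm\sqrt2$ or $\pm1\pm\sqrt2$ instead of $0$, a contradiction.

The Gram determinants for lengths $4$ and $5$ are $-1\pm2\sqrt2$ and $-2\pm2\sqrt2$, and they cannot be negative.
\end{proof}

\subsection{Families without odd triangles}\label{structure}

In this subsection $\Sigma$ is an indecomposable admissible family of rank $n$ that has odd cycles but no odd triangles. Fix a shortest odd cycle $C$. Write it as $u,v,x,w$ or $u,v,x,y,w$, where $(u,v)=\sqrt2$. Let $\Pi$ be the plane spanned by $u$ and $v$, and let $\bar t$ denote the component of a vector $t$ orthogonal to $\Pi$. Put
$$\theta=1-\tfrac1{\sqrt2},\qquad\text{so that}\qquad 5\theta^2<\tfrac12<6\theta^2,\qquad 11\theta^2<1<12\theta^2 .$$

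Let $t\in\Sigma\setminus\{u,v\}$, $p=(t,u)$, $q=(t,v)$. The projection of $t$ on $\Pi$ has squared length $p^2+q^2-\sqrt2pq\le2$. Since $t,u,v$ is not an odd triangle, up to the sign of $t$ the pair $(p,q)$ is $(0,0)$, $(\sqrt2,0)$, $(0,\sqrt2)$ or one of the following:
$$\begin{array}{c|cccc}
\text{class of }t&U_0&U_1&V_0&V_1\\ \hline
(p,q)&(1,0)&(1,\sqrt2)&(0,1)&(\sqrt2,1)\\
\text{projection}&u-v/\sqrt2&v/\sqrt2&v-u/\sqrt2&u/\sqrt2
\end{array}$$
The same computation applies to any double edge, and gives the following.

\begin{itemize}
\item[(a)] The projections of the vectors of $\Sigma$ on the plane of a double edge have squared lengths $0$, $1$ or $2$. The angles between non-zero projections are multiples of $\frac\pi4$.
\end{itemize}

We choose signs as in the table, so that $w\in U_0$ and $x\in V_0$. The pairs $(\sqrt2,0)$ and $(0,\sqrt2)$ do not occur, since replacing $u,v$ in $C$ by such a vector would give a shorter odd cycle. Thus $\Sigma$ consists of $u$, $v$, the sets $U=U_0\cup U_1$ and $V=V_0\cup V_1$, and the set $Z$ of vectors orthogonal to $\Pi$. For $t\in U\cup V$, the vector $\bar t$ has length $1$.

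Two distinct vectors of $U$ are joined to $u$ by simple edges, so their product is an integer. The product of their projections on $\Pi$ is $1$ if they are in the same class, and $0$ otherwise. The same holds for $V$. This gives:

\begin{itemize}
\item[(b)] There are no double edges inside $U$ or inside $V$. If $s,t$ both lie in $U$ or both lie in $V$, then $\bar s=\pm\bar t$ or $\bar s\perp\bar t$.
\end{itemize}

Now let $s\in U$ and $t\in V$. The product of their projections is $-1/\sqrt2$ if $s\in U_0$ and $t\in V_0$, and $1/\sqrt2$ otherwise. In the latter case $(s,t)\ne\pm1$, since $s,t,u$ and $s,t,v$ are not odd triangles. As $|(\bar s,\bar t)|\le1$, we obtain:

\begin{itemize}
\item[(c)] Either $(s,t)\in\{0,\pm\sqrt2\}$ and $(\bar s,\bar t)=\pm1/\sqrt2$, or
$$s\in U_0,\quad t\in V_0,\quad (s,t)=-1,\quad (\bar s,\bar t)=-\theta .$$
\end{itemize}

In the second case we call the pair $s,t$ {\it weak}. A vector of $U\cup V$ is {\it strong} if it belongs to no weak pair. If a pair $s,t$ is weak and $s_1\in U$ has $\bar s_1=\pm\bar s$, then (c) forces $s_1=s$. Hence:

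\begin{itemize}
\item[(d)] If $s\in U$ is not strong, then $\bar s_1\perp\bar s$ for every other $s_1\in U$. The same holds for $V$.
\end{itemize}

Let $M$ be the plane spanned by $\bar w$ and $\bar x$. If $C$ has length $4$, the pair $w,x$ is weak. If $C$ has length $5$, there are no weak pairs, since a weak pair gives an odd cycle $u,v,t,s$. In this case $(\bar w,\bar x)=1/\sqrt2$ and $y\in Z$. The projection of $y$ on $M$ has squared length $4-2\sqrt2\,(y,w)(y,x)\le2$. So we may assume that $(y,w)=(y,x)=1$, and this squared length is $4-2\sqrt2>1$.

\begin{lemma}\label{Z}
No double edge has both ends in $Z$.
\end{lemma}

\begin{proof}
Let $L$ be the span of $C$. We first show that if $t\in\Sigma$ is not orthogonal to $L$, then its projection on $L$ has squared length greater than $1$. This is clear for $u$ and $v$. For $t\in U\cup V$, the projection on $\Pi$ has length $1$, and $\bar t$ is not orthogonal to $M$ by (c).

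Let $t\in Z$ be non-orthogonal to $M$, say $|(t,\bar w)|\ge1$. Its projection on $M$ has length at least $1$. Equality would mean that the projection is $\pm\bar w$. Then $|(t,x)|$ would be $\theta$ or $1/\sqrt2$, which is impossible.

In the remaining case $C$ has length $5$, $t\perp\Pi+M$ and $|(t,y)|\ge1$. The component of $y$ orthogonal to $\Pi+M$ lies in $L$ and is shorter than $1$, so the claim follows again.

Now suppose that a double edge in $Z$ spans a plane $\Pi_1$. By (a), each of the unit vectors $\bar w,\bar x$ either lies in $\Pi_1$ or is orthogonal to it. They are not orthogonal to each other, so $M=\Pi_1$ or $M\perp\Pi_1$. If $M=\Pi_1$, then by (a) the pair $w,x$ is not weak. So $C$ has length $5$, and the projection of $y$ contradicts (a). Hence $M\perp\Pi_1$. If $y$ is present, its projection on $\Pi_1$ is shorter than $1$, and so is zero. Thus $L\perp\Pi_1$.

Take a shortest path $t_1,\dots,t_m$ in the diagram such that $t_1$ is not orthogonal to $L$ and $t_m$ is not orthogonal to $\Pi_1$. It has no chords. For suitable signs the vector $t=\pm t_1\pm\dots\pm t_m$ satisfies $(t,t)\le2m-2(m-1)=2$. By minimality, the projections of $t$ on $L$ and $\Pi_1$ are those of $\pm t_1$ and $\pm t_m$. Therefore $(t,t)>1+1$, a contradiction.
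\end{proof}

\begin{lemma}\label{ends}
1) If $z\in Z$ is an end of a double edge, then $z=\pm\sqrt2\,\bar t$ for the other end $t\in U\cup V$, and $z$ is orthogonal to the rest of $Z$.\\
2) Every double edge other than $uv$ has a strong end.
\end{lemma}

\begin{proof}
1) The other end $t$ lies in $U\cup V$ by Lemma~\ref{Z}. The equality $|(z,\bar t)|=\sqrt2$ gives $z=\pm\sqrt2\,\bar t$. For another $q\in Z$, the number $(z,q)=\pm\sqrt2\,(t,q)$ lies both in $\{0,\pm1\}$ and in $\{0,\pm\sqrt2,\pm2\}$. So it is $0$.

2) A double edge at $u$ or $v$, other than $uv$, ends in $V_1$ or $U_1$, and these vectors are strong. In the situation of 1), the vector $t$ is strong, since a weak pair formed by $t$ and $s$ would give $|(z,s)|=\sqrt2-1$.

It remains to consider a double edge $st$ with $s\in U$, $t\in V$. Suppose that neither end is strong. Then $s\in U_0$, and there is a weak pair $s_0,t$. By (d), $(s,s_0)=1$. So $s,s_0,t$ is an odd triangle, a contradiction.
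\end{proof}

\begin{lemma}\label{delete}
There is $r\in C$ such that $\Sigma\setminus\{r\}$ has no odd cycles. If $C$ has length $5$, then $U=\{w\}$ and $V=\{x\}$.
\end{lemma}

\begin{proof}
{\it Case 1: $U=\{w\}$.} Take $r=w$. Let $T$ consist of $u$ and of all $z\in Z$ of the form $\pm\sqrt2\,\bar t$ with $t\in V$. By (b) and Lemma~\ref{ends}, in $\Sigma\setminus\{w\}$ every double edge has exactly one end in $T$, and every edge with an end in $T$ is double. So $T$ is a cut.

\smallskip
{\it Case 2: $C$ has length $5$.} We show that $U=\{w\}$, which reduces this case to the first one. The equality $V=\{x\}$ follows by symmetry.

Let $s\in U$. If $\bar s\perp\bar w$, then by (c) the unit vector $\bar x$ lies in the span of $\bar s$ and $\bar w$, and $\bar s=\pm(\sqrt2\,\bar x-\bar w)$. This gives $|(s,y)|=\sqrt2-1$, which is impossible. So $\bar s=\pm\bar w$ and $(s,y)=\pm1$. Since $s,x,y$ is not an odd triangle, (c) gives $(s,x)=0$. If $s\in U_1$, then $v,x,y,s$ is an odd cycle shorter than $C$. Hence $s\in U_0$, and $(s,x)=0$ implies $s=w$.

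\smallskip
{\it Case 3: $C$ has length $4$.} If $uv$ is the only double edge, take $r=u$. Otherwise there is a strong vector, and by symmetry we may assume that the set $T$ of strong vectors of $V$ is non-empty. By Case 1, we may also assume that there is $w_1\in U\setminus\{w\}$. We show that $T$ is a cut of $\Sigma\setminus\{v\}$.

Let $z\in T$. By (d), $\bar w_1\perp\bar w$ and $\bar z\perp\bar x$. By (c), $\bar z=(\pm\bar w\pm\bar w_1)/\sqrt2$. Hence $|(\bar w_1,\bar x)|=|(\bar w,\bar x)|=\theta$. So the pair $w_1,x$ is weak, and
$$\bar z=\pm(\bar w-\bar w_1)/\sqrt2=\pm(w-w_1)/\sqrt2 .$$
Since $w_1$ was arbitrary, $U$ contains no strong vectors. By Lemma~\ref{ends}, every double edge of $\Sigma\setminus\{v\}$ has an end in $T$. By (b), it has only one.

It remains to check that no simple edge joins $z$ to a vector outside $T\cup\{v\}$. For the vectors of $U$ this is (c).

Next, $(z,w)-(z,w_1)=\pm\sqrt2$, so $z$ is joined to $w$ or $w_1$ by a double edge. Both are joined to $x$ by simple edges, so $(z,x)\ne\pm1$. Thus $(z,x)=0$ by (b). As $\bar z\perp\bar x$, this means that $z\in V_1$. So the edge $zu$ is double. Moreover, any $t\in V\setminus T$ lies in $V_0$ and has $\bar t\perp\bar z$ by (d), so $(z,t)=0$.

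Finally, let $q\in Z$. By Lemma~\ref{ends}, $(q,w)$ and $(q,w_1)$ are integers. Therefore $(q,z)$ is an integer multiple of $1/\sqrt2$, and is not $\pm1$.
\end{proof}

\begin{lemma}\label{rank}
We have $n\le14$. If $C$ has length $5$, then $n\le9$.
\end{lemma}

\begin{proof}
Let $Z_0$ consist of those vectors of $Z$ that are not ends of double edges, and let $\Lambda$ be its integer span. Let $A$ be the set of unit vectors in the cosets $\bar t+\Lambda$, $t\in V$. Define $B$ in the same way from $U$. The products of vectors of $A$ with each other and with $Z_0$ are integers. In particular, $A$ lies on $k$ mutually orthogonal lines for some $k$. Similarly, $B$ lies on $l$ such lines.

If $q\in Z_0$ is not orthogonal to some $a\in A$, then $(q,a)=\pm1$ and $a\mp q\in A$. So $q$ lies in the span of $A$, and every neighbour of $q$ in $Z_0$ is again non-orthogonal to a vector of $A$. The same is true for $B$. The diagram is connected, so by Lemma~\ref{ends} each vector of $Z_0$ is joined to $U\cup V$ by a path in $Z_0$. Hence $\Sigma$ lies in the span of $\Pi$, $A$ and $B$, and $n\le2+k+l$.

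For $a\in\bar t+\Lambda$ and $b\in\bar s+\Lambda$ we have $(a,b)\equiv(\bar t,\bar s)\pmod\Z$. By (c), $|(a,b)|$ is $\theta$ or $1-\theta=1/\sqrt2$ for all $a\in A$, $b\in B$.

If the value $1/\sqrt2$ occurs, Bessel's inequality gives $\frac12+(k-1)\theta^2\le1$. So $k\le6$, and likewise $l\le6$. Otherwise all pairs are weak, and $(a,b)=-\theta$ for all $a,b$. Then $A$ and $B$ are orthonormal sets. The Cauchy--Schwarz inequality for their sums gives $kl\theta\le\sqrt{kl}$, so $kl\le11$. In both cases $k+l\le12$.

Let $C$ have length $5$. Then $k\le6$, $U=\{w\}$ and $V=\{x\}$. Suppose that $q\in Z_0$ is joined to $w$ but not to $x$. Its projection on $M$ has squared length $2$, so $q=\pm(2\bar w-\sqrt2\,\bar x)$. Then $|(q,y)|=2-\sqrt2$, which is impossible. Thus all of $Z_0$ lies in the span of $A$, and $\Sigma$ lies in the span of $\Pi$, $A$ and $\bar w$. So $n\le2+6+1$.
\end{proof}

\subsection{Families generating Weyl groups}\label{examples}

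Define $h(n)$ by the table
$$\begin{array}{c|cccccc}
n&2&3&4&5,\dots,9&10,\dots,14&\ge15\\ \hline
h(n)&2&3&4&5&4&3
\end{array}$$

\begin{theorem}\label{main}
Let $P\subset\E^n$, $n\ge2$, be an indecomposable polytope with family $\Sigma$.\\
1) $W_P$ is a Weyl group if and only if any $h(n)$ vectors of $\Sigma$ generate a Weyl group. For no $n$ can $h(n)$ be decreased, even for compact $P$.\\
2) If $P$ is not a prism, it is enough to test any three vectors.
\end{theorem}

\begin{proof}
Necessity is clear. For $n=2$, suppose that the angle between any two lines of $\Sigma$ is a multiple of $\frac\pi4$ or of $\frac\pi6$. If the angle $\frac\pi4$ occurs, all the angles are multiples of $\frac\pi4$. Otherwise all are multiples of $\frac\pi6$. In both cases $W_P$ is a Weyl group.

Let $n\ge3$. Suppose that any three vectors generate a Weyl group but $\Sigma$ does not. By Lemma~\ref{weyl}, we are in the setting of Section~\ref{structure}. The vectors of $C$ are independent by Lemma~\ref{hole}. By Lemma~\ref{rank}, the length of $C$ is therefore at most $h(n)$. Since $C$ generates an infinite group, this proves the criterion in 1).

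For 2), take $r$ from Lemma~\ref{delete} and suppose that $r$ lies in the span of $\Sigma\setminus\{r\}$. Apply the automorphism $\sqrt2\mapsto-\sqrt2$ to the Gram matrix of $\Sigma$. On $\Sigma\setminus\{r\}$ this has the same effect as changing the signs of the vectors of a cut, so this principal submatrix remains positive semidefinite. Ranks are preserved, so the submatrix still has the rank of the whole matrix. Hence the whole conjugate matrix is positive semidefinite. But by Lemma~\ref{hole} its principal minor on $C$ is negative. So $r$ is not in the span of the other vectors, and $P$ is a prism.

To prove sharpness we give bases of $\E^n$; each is the family of a parallelepiped. The case $n=2$ is obvious. For $n\ge3$, take $n$ vectors with all mutual products $1$, except for one product $\sqrt2$. Their Gram matrix is positive definite. Any two of them generate a Weyl group, but there is an odd triangle.

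Next, take $u,v$ as above and orthonormal vectors $a_0,\dots,a_k$ orthogonal to $\Pi$, where $k=n-3$. Add to $u,v$ the vectors
$$x=v-\tfrac u{\sqrt2}+a_1,\qquad y_i=a_i-a_{i+1}\quad(1\le i<k),$$
$$w=u-\tfrac v{\sqrt2}+\varepsilon a_1-\theta(a_1+\dots+a_k)+\lambda a_0,$$
where $\lambda>0$ is chosen so that $(w,w)=2$. For $\varepsilon=0$ this is possible when $1\le k\le11$. The diagram is then the odd cycle $u,v,x,w$ with a path attached at $x$. For $\varepsilon=1$ it is possible when $2\le k\le6$. The diagram is then the odd cycle $u,v,x,y_1,w$ with a path attached at $y_1$. So three vectors do not suffice for $4\le n\le14$, and four do not suffice for $5\le n\le9$.
\end{proof}

\begin{cor}\label{simplex}
A simplex in $\E^n$, $n\ge3$, generates a discrete group if and only if its dihedral angles belong to $\{\frac\pi4,\frac\pi3,\frac\pi2,\frac{2\pi}3,\frac{3\pi}4\}$ and its diagram has no odd triangles. The second condition cannot be omitted for any $n\ge5$.
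\end{cor}

\begin{proof}
A simplex $P$ is indecomposable and is neither a prism nor a cone. By Lemma~\ref{weyl} and Theorem~\ref{main}, the conditions say that $W_P$ is a Weyl group. This is necessary for discreteness. Conversely, if $W_P$ is the Weyl group of $\Delta$, put the origin at a vertex and rescale so that the opposite facet is given by $(\alpha,x)=1$ with $\alpha\in\Delta$. Then $G_P\subset\widetilde W(\Delta)$.

For the last claim, take $f_1,\dots,f_5$ with all mutual products $1$, except for $(f_1,f_2)=(f_3,f_4)=\sqrt2$. Their Gram matrix is positive definite. The vector
$$e_1=\tfrac12(f_1+f_2)-\tfrac\theta{\sqrt2}(f_3+f_4)-\theta f_5$$
has products $1,1,0,0,0$ with $f_1,\dots,f_5$, and so has length $1$. Choose orthonormal $e_2,\dots,e_{n-4}$ orthogonal to all $f_i$. The vectors
$$f_1,\dots,f_5,\qquad e_i-e_{i+1}\quad(1\le i<n-4),\qquad\sqrt2\,e_{n-4}$$
form an admissible family. They satisfy a unique linear relation, and all its coefficients are non-zero. So this is the family of a simplex in $\E^n$. It contains the odd triangle $f_1,f_2,f_5$.
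\end{proof}

\section{Special points}\label{special}

A point is {\it special} for $G_P$ if the linear part of its stabilizer is $W_P$. We use the following result \cite[Lemmas 3 and 4]{FT}: {\it if a Euclidean simplex $P$ generates a discrete group, then the normals to the facets through one of its vertices generate $W_P$.}

Let $\Delta$ be an irreducible root system of rank $n$ with Weyl group $W$. Let $\rho\in\{1,2,3\}$ be the ratio of the squared lengths of long and short roots. If $\rho=1$, all roots are considered long.

\begin{lemma}\label{basis}
Any set $S\subset\Delta$ generating $W$ contains $n$ independent roots generating $W$.
\end{lemma}

\begin{proof}
If $S$ is dependent, take a minimal dependent subset. If it is $\{\alpha,-\alpha\}$, delete one of these roots. Otherwise change signs so that the relation has positive coefficients. Then the inequalities $(\alpha,x)\le1$ define a simplex in the span of the subset. Its facets lie in mirrors of $\widetilde W(\Delta)$, so it generates a discrete group. By the quoted result, one root can be deleted without changing the linear group. Repeat until the set is independent.
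\end{proof}

\begin{lemma}\label{lattice}
Let $B\subset S\subset\Delta$, where $B$ generates $W$. Let $k_\alpha$, $\alpha\in S$, be real numbers vanishing on $B$, and let $G$ be generated by the reflections in the hyperplanes $(\alpha,x)=k_\alpha$.\\
1) $G$ is discrete if and only if the non-zero $k_\alpha$ are commensurable.\\
2) Let the $k_\alpha$ be integers with greatest common divisor $1$. If $\rho=1$, or if $\rho\nmid k_\alpha$ for some long $\alpha$, then $G=\widetilde W(\Delta)$. Otherwise $G$ is a proper subgroup of $\widetilde W(\Delta)$, similar to $\widetilde W(\Delta^\vee)$.
\end{lemma}

\begin{proof}
The reflection in $(\alpha,x)=k_\alpha$ is the linear reflection along $\alpha$ followed by the translation by $k_\alpha\alpha^\vee$. So $G=W\ltimes L$, where $L$ is spanned by the $W$-orbits of the vectors $k_\alpha\alpha^\vee$. The coroots of long roots span $Q$. If $\rho>1$, the coroots of short roots span a lattice $Q'$ with $\rho Q\subset Q'\ne Q$. Thus
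$$L=\sum_{\alpha\text{ long}}k_\alpha Q+\sum_{\alpha\text{ short}}k_\alpha Q' .$$
This proves 1), and also 2) for $\rho=1$. For $\rho>1$ we get $L=Q'+aQ$, where $a$ is the greatest common divisor of the $k_\alpha$ over long roots. So $L=Q$ if $\rho\nmid a$, and $L=Q'$ otherwise. Dividing the long roots by $\rho$ gives a root system proportional to $\Delta^\vee$ whose coroots span $Q'$.
\end{proof}

\begin{theorem}\label{discrete}
Let $P\subset\E^n$ be indecomposable and not a cone. Put the origin at the common point of any $n$ facet hyperplanes with independent normals. Then $G_P$ is discrete if and only if $W_P$ is the Weyl group of some $\Delta$ and, when the facets are written as $(\alpha,x)=k_\alpha$ with $\alpha\in\Delta$, the non-zero $k_\alpha$ are commensurable.

In this case some $n$ facet hyperplanes meet at a special point, and the reflections in them generate its stabilizer.
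\end{theorem}

\begin{proof}
If $G_P$ is discrete, then $W_P$ is a Weyl group. Any root is a rational combination of any $n$ independent roots, so the commensurability condition does not depend on the choice of the $n$ facets. Choose them by Lemma~\ref{basis} and apply Lemma~\ref{lattice}.
\end{proof}

\section{Polytopes generating a given group}

For $S\subset\Delta$ and integers $k=(k_\alpha)_{\alpha\in S}$, put
$$P(S,k)=\{x\in\E^n:\ (\alpha,x)\le k_\alpha\text{ for all }\alpha\in S\}.$$
We call $(S,k)$ {\it normal} if the following conditions hold.

\begin{itemize}
\item[1)] $S$ contains a set $B$ of $n$ roots generating $W$, and $k$ vanishes on $B$.
\item[2)] The greatest common divisor of the $k_\alpha$ is $1$. If $\rho>1$, then $\rho\nmid k_\alpha$ for some long $\alpha$.
\item[3)] $\sum c_\alpha k_\alpha>0$ for every non-trivial relation $\sum c_\alpha\alpha=0$ on a minimal dependent subset of $S$ that has at most one negative coefficient.
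\end{itemize}

\begin{theorem}\label{class}
If $(S,k)$ is normal, then $P(S,k)$ is a polytope with $|S|$ facets generating $\widetilde W(\Delta)$. Every indecomposable Euclidean polytope that generates an infinite discrete group is similar to such a $P(S,k)$ for some $\Delta$.

For normal pairs in the same $\Delta$, the polytopes $P(S,k)$ and $P(S',k')$ are similar if and only if
$$S'=gS,\qquad k'_{g\alpha}=k_\alpha+(g\alpha,\lambda)\quad(\alpha\in S)$$
for an isometry $g$ preserving $\Delta$ and a vector $\lambda$ having integer products with all roots.
\end{theorem}

\begin{proof}
The set $P(S,k)$ is a polytope with $|S|$ facets if and only if the strict inequalities $(\alpha,x)<k_\alpha$ have a common solution, and still have one after any single inequality is reversed. By Motzkin's transposition theorem, a finite system $(\beta_i,x)<b_i$ is solvable if and only if $\sum c_ib_i>0$ for each non-trivial relation $\sum c_i\beta_i=0$ with $c_i\ge0$. It suffices to test relations of minimal support. This gives exactly condition 3). By Lemma~\ref{lattice}, conditions 1) and 2) imply that the group is $\widetilde W(\Delta)$.

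Conversely, let $G_P=\widetilde W(\Delta)$. Move the origin to the special point given by Theorem~\ref{discrete}. Mirrors of all directions pass through this point, so the mirrors are still the hyperplanes $(\alpha,x)\in\Z$. Thus $P=P(S,k)$ with 1) and 3). The translation lattice is $Q$, so the $k_\alpha$ have no common divisor, and Lemma~\ref{lattice} gives the rest of 2).

A similarity $x\mapsto gx+\lambda$ between two such polytopes normalizes $\widetilde W(\Delta)$. It permutes the fundamental chambers, so it is an isometry. It takes the origin to a special point, so $\lambda$ has integer products with the roots. Neighbouring mirrors orthogonal to $\alpha$ are at distance $1/|\alpha|$, so $g$ preserves $\Delta$. The formula for $k'$ and the converse are immediate.
\end{proof}

Condition 3) is invariant under translations and holds for $k_\alpha=|\alpha|$. So it defines a non-empty open cone in the space of real vectors $k$ vanishing on $B$. Hence every $S$ with $|S|>n$ that generates $W$ is the set of outward normals of a polytope generating $\widetilde W(\Delta)$ or a group similar to $\widetilde W(\Delta^\vee)$. For a simplex there is just one such polytope up to similarity, as in~\cite{FT}. For $|S|\ge n+2$ there are infinitely many.

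\subsection{Polytopes generating $\widetilde A_n$}

Represent a root $e_i-e_j\in S$ by an arc from $i$ to $j$ with weight $k_{e_i-e_j}$. Normal pairs become directed graphs on $n+1$ nodes with coprime integer weights vanishing on a spanning tree. Condition 3) says that every directed cycle has positive weight, and that every arc is lighter than any other directed path with the same beginning and end. The polytope is compact if and only if the graph is strongly connected.

For a simplex the graph is a single cycle, which is Theorem~1 of~\cite{FT}. For a compact polytope with $n+2$ facets it is a union of two directed cycles meeting in a node or in a path. The polytope is determined by the weights of these cycles. They are arbitrary coprime positive integers, with one restriction: if the cycles share a path and one of them has only one arc outside it, then this cycle must be the lighter one.

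\subsection{Polytopes generating $\widetilde B_n$, $\widetilde C_n$ and $\widetilde D_n$}

As in \cite{Za,FT}, represent the roots $\pm e_i\pm e_j$ by edges of a graph on $n$ nodes, and the roots $\pm e_i$ by marks on its nodes.

For $\Delta=\mathrm D_n$, the sets $B$ are the connected spanning subgraphs with a unique cycle, where this cycle has an odd number of edges $\pm(e_i+e_j)$.

For $\Delta=\mathrm B_n$, the sets $B$ are the spanning trees with one mark. Let $k$ be any system of coprime integers that vanishes on $B$ and satisfies 3). By Lemma~\ref{lattice}, $P(S,k)$ generates $\widetilde B_n$ if some edge has odd weight, and $\widetilde C_n$ otherwise.

\subsection{Polytopes generating other groups}

For the exceptional root systems, the sets $B$ are the families of spherical simplices generating $W$, which are described in~\cite{sph}. The systems $\mathrm F_4$ and $\mathrm G_2$ are similar to their duals. So in all five exceptional cases any coprime $k$ satisfying 1) and 3) gives a group of the type of $\widetilde W(\Delta)$.

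\section{Local criteria for discreteness}

\begin{theorem}\label{local}
1) A polytope in $\S^n$ generates a discrete group if and only if any five of its facets do. For $n\ge4$, four facets are not enough.\\
2) A polytope in $\E^n$ generates a discrete group if and only if any $n+2$ of its facets do. For $n\ge2$, $n+1$ facets are not enough.
\end{theorem}

\begin{proof}
1) We may assume that the family $\Sigma$ is indecomposable, of rank $m$ say. If $m\le2$, all its angles are rational multiples of $\pi$, and the group is finite. Let $m\ge3$. If $\Sigma$ is admissible, it has no odd cycles by Lemmas~\ref{weyl} and~\ref{hole}, so it generates a Weyl group.

Otherwise take a pair of vectors violating admissibility, and extend it to an indecomposable independent set of $\min(m,5)$ vectors. This set generates a finite group, which can only be $H_3$ or $H_4$. So $m\le4$, and the set is a basis. Adding any other vector of $\Sigma$ again gives $H_m$, and hence the same group. Thus $\Sigma$ generates $H_m$.

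The odd cycle of length $5$ from Section~\ref{examples}, completed by orthogonal vectors, shows that four facets are not enough.

2) We may assume that $P$ is indecomposable and $n\ge2$. Any $n+2$ vectors of the family generate a finite group, so $W_P$ is finite by the proof of 1). If $P$ is a cone, we are done. Suppose that it is not.

If $W_P$ is not a Weyl group, then some two normals generate a dihedral group that is not a Weyl group. This follows from Theorem~\ref{main} for $n=2$, and from Lemma~\ref{weyl} for $n\ge3$. Extend these normals to an indecomposable basis, and add a facet whose hyperplane misses the common point of the corresponding $n$ hyperplanes. By Theorem~\ref{discrete}, these $n+1$ facets generate a non-discrete group.

So $W_P$ is a Weyl group. Take $n$ facets whose normals form an indecomposable basis, and put the origin at the common point of their hyperplanes. Applying Theorem~\ref{discrete} to these facets and any two others, we see that the non-zero $k_\alpha$ are commensurable. By the same theorem, $G_P$ is discrete.

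For sharpness, consider in the hyperplane $x_0+\dots+x_n=0$ the polytope
$$x_0\ge x_1\ge\dots\ge x_n,\qquad 1\le x_0-x_n\le\sqrt2 .$$
It has $n+2$ facets and generates a non-discrete group. Any $n+1$ of its facets include $n$ with independent normals. After a translation and a rescaling they are all mirrors of $\widetilde A_n$.
\end{proof}

\noindent{\bf The hyperbolic plane}.
For each $N\ge4$ there is a non-compact polygon in $\H^2$ with $N$ sides that generates a non-discrete group, although any $N-1$ of its sides generate a discrete one.

The side $d$ of the regular $N$-gon with angles $\frac\pi3$ satisfies $\cosh d=8\cos^2\frac\pi N-1\ge3$. Take two lines through the ends of a side, making angles $\varphi,\psi\in\{\frac\pi3,\frac{2\pi}3\}$ with it. They diverge, since $\sin\varphi\sin\psi\cosh d-\cos\varphi\cos\psi\ge2$. Deform the polygon slightly, so that the angle between the sides $m_N$ and $m_1$ becomes an irrational multiple of $\pi$ while the other angles remain $\frac\pi3$. These pairs of lines still diverge.

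For $j<N$, let $\ell_j$ be the external bisector at the vertex $m_j\cap m_{j+1}$. Let $P$ be bounded by $m_1,\ell_1,\dots,\ell_{N-1}$. The lines $m_j,\ell_j$ generate the same group as $m_j,m_{j+1}$. So $G_P$ contains the reflections in all $m_j$ and is not discrete.

The only vertex of $P$ is $m_1\cap\ell_1$. Omitting $m_1$ therefore leaves a polygon without vertices. Omitting $\ell_j$ leaves the group of the polygon bounded by $m_1,\dots,m_j,\ell_{j+1},\dots,\ell_{N-1}$. Consecutive sides of this polygon diverge or meet at the angle $\frac\pi3$. In both cases we obtain a Coxeter polygon, so the group is discrete.

\begin{thebibliography}{99}

\bibitem{BH} S.~Balnojan, C.~Hertling, Reduced and nonreduced presentations of Weyl group elements, arXiv:1604.07967.

\bibitem{BW} B.~Baumeister, P.~Wegener, A note on Weyl groups and root lattices, arXiv:1709.00603.

\bibitem{B} N.~Bourbaki, Groupes et alg\`ebres de Lie, Ch.~IV--VI, Hermann, Paris, 1968.

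\bibitem{CGSS} P.~J.~Cameron, J.~M.~Goethals, J.~J.~Seidel, E.~E.~Shult, Line graphs, root systems, and elliptic geometry, J. Algebra 43 (1976), 305--327.

\bibitem{CLSS} C.~Chen, M.~Liu, H.~Shan, Z.~Stani\'c, A Cameron--Goethals--Seidel--Shult theorem for marked graphs, arXiv:2611.11870.

\bibitem{DL} M.~J.~Dyer, G.~I.~Lehrer, Reflection subgroups of finite and affine Weyl groups, arXiv:0909.0321.

\bibitem{hyp} A.~Felikson, Coxeter decompositions of hyperbolic simplexes, Sb. Math. 193 (2002), 1867--1888.

\bibitem{sph} A.~Felikson, Spherical simplices generating discrete reflection groups, Sb. Math. 195 (2004), 585--598.

\bibitem{FT} A.~Felikson, P.~Tumarkin, Euclidean simplices generating discrete reflection groups, arXiv:math/0502108.

\bibitem{eucl} A.~Felikson, P.~Tumarkin, Reflection subgroups of Euclidean reflection groups, Sb. Math. 196 (2005), 1349--1369.

\bibitem{KS} E.~Klimenko, M.~Sakuma, Two-generator discrete subgroups of ${\rm Isom}(\H^2)$ containing orientation-reversing elements, Geom. Dedicata 72 (1998), 247--282.

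\bibitem{LR} J.~B.~Lewis, V.~Reiner, Circuits and Hurwitz action in finite root systems, arXiv:1603.05969.

\bibitem{Sch} H.~A.~Schwarz, Ueber diejenigen F\"alle, in welchen die Gaussische hypergeometrische Reihe eine algebraische Function ihres vierten Elementes darstellt, J. Reine Angew. Math. 75 (1873), 292--335.

\bibitem{V} E.~B.~Vinberg, Discrete groups generated by reflections in Lobachevskii spaces, Math. USSR-Sb. 1 (1967), 429--444.

\bibitem{Za} T.~Zaslavsky, Signed graphs, Discrete Appl. Math. 4 (1982), 47--74.

\end{thebibliography}
\end{document}
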